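\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Binary hidden variables and secant varieties\\ of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the secant variety of every compact Hermitian symmetric space, in every homogeneous embedding, is projectively normal and arithmetically Cohen--Macaulay, and we compute its coordinate ring. For Segre products this variety is the conditional independence model with one binary hidden variable, and the result proves Oeding's conjecture for the variety of secant lines with any number of factors. The proof degenerates a ring of covariants to a monomial algebra. The defining minors themselves need not form a Gr\"obner basis for any term order.
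\end{abstract}

\maketitle

\section{Introduction}

A hidden variable turns a conditional independence (CI) statement into a bound on the rank of a matrix of probabilities. Clarke, Mohammadi and Rauh \cite{CMR} used this to attach determinantal ideals to CI statements with hidden variables. They determined the structure of one class of such ideals by localizing at an entry and by passing to a monomial degeneration. We study a problem that they do not consider, the Cohen--Macaulay property of secant varieties. The ground field is $\C$ throughout.

\subsection{Structure of the paper}
Section~\ref{sec:CI} introduces the CI ideal of a binary hidden variable, and Section~\ref{sec:earlier} reviews what is known about it and about related secant varieties. Section~\ref{sec:setup} fixes the general setting, and readers interested only in the geometry can start there. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:further} lists some questions that remain open.

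\subsection{CI ideals with a binary hidden variable}\label{sec:CI}

Let $Y_1,\dots,Y_n$ be observed variables with $q_1,\dots,q_n$ states. Their joint distribution is a tensor $P=(p_{i_1\dots i_n})$. For $I\subset[n]$, let $P_I$ be the flattening of $P$ whose rows are indexed by the states of $(Y_i)_{i\in I}$.

Suppose that the $Y_i$ are mutually independent given a hidden variable $H$ with two states. Then $(Y_i)_{i\in I}$ and $(Y_i)_{i\notin I}$ are independent given $H$, so $P_I$ has rank at most two. The CI ideal of these statements, in the sense of \cite{CMR}, is
\[
J=\sum_{I\subset[n]}\big\langle \text{$3$-minors of }P_I\big\rangle\subset\C[P].
\]

For a projective variety $X$, write $\sigma(X)$ for the closure of the union of its secant lines. The Zariski closure of the model above is $\sigma(\PP^{q_1-1}\times\dots\times\PP^{q_n-1})$. Garcia, Stillman and Sturmfels \cite{GSS} conjectured that $J$ is the prime ideal of this variety, and Raicu \cite{Raicu} proved it.

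\subsection{Singularities of secant varieties}\label{sec:earlier}

Oeding \cite[Conjecture 1.1]{Oeding} conjectured that secant varieties of Segre products are arithmetically Cohen--Macaulay. For the variety of secant lines this says that $\C[P]/J$ is Cohen--Macaulay. Landsberg and Weyman \cite{LW07} proved it for $n\le4$. For arbitrary $n$ it is known away from the vertex of the cone \cite{MOZ}, also for Segre--Veronese varieties \cite{KMZ}. Oeding further conjectured that $\sigma((\PP^1)^5)$ is arithmetically Gorenstein \cite[Section 3.2]{Oeding}.

Segre products belong to the larger class of compact Hermitian symmetric spaces, which also contains the Grassmannians. Kanev \cite{Kanev} treated the Veronese varieties. Landsberg and Weyman \cite{LW09} proved normality and rational singularities for the spaces of rank three in their minimal embeddings. For higher rank, Manivel and Micha\l ek \cite{MM} gave a local description of $\sigma(X)$. There are also general theorems on secant varieties of smooth varieties \cite{Ullery,ChouSong,CLPS,ChoiPark}. These assume a sufficiently positive embedding and do not cover the Segre or Pl\"ucker embeddings.

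We remove the restrictions on the number of factors, the rank and the embedding. To our knowledge, the Cohen--Macaulay property was open for Segre products with five or more factors and for Grassmannians of higher rank.

\subsection{Hermitian symmetric spaces}\label{sec:setup}

Let $G$ be a simply connected semisimple group. Let $MN$ be a parabolic subgroup with Levi factor $M$ and \emph{abelian} unipotent radical $N$, and let $X$ be the quotient of $G$ by the opposite parabolic subgroup. The varieties $X$ obtained in this way are the compact Hermitian symmetric spaces. They are the products of Grassmannians, quadrics, Lagrangian Grassmannians, spinor varieties and two exceptional varieties.

Fix any ample line bundle $L$ on $X$. The module $W=H^0(X,L)$ is irreducible, with highest weight $\omega$, and $X\subset\PP(W^*)$. Fix also a maximal unipotent subgroup $U_M\subset M$. Then $U=U_MN$ is maximal unipotent in $G$.

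The open $N$-orbit in $X$ is a copy of the Lie algebra $\n$ of $N$, on which $N$ acts by translations and $M$ acts linearly. Dividing by the $b$th power of a highest weight vector of $W$, we regard $H^0(X,L^b)$ as a space $A_b$ of polynomials on $\n$. Thus $1\in W=A_1$ and $A_b\subset A_{b+1}$. We use three standard facts.

\begin{enumerate}
\item[(F1)] The ring $A=\bigoplus_b A_bt^b$ is normal and generated in degree one. Each $A_b$ is stable under translations and scaling. We write $A_{b,e}$ for its homogeneous part of degree $e$, and $W_e=A_{1,e}$. The three summands of $\mathfrak g=\n\oplus\mathfrak m\oplus\n^-$ act on $W$ by differential operators of order at most one, and they change the degree by $-1$, $0$ and $1$.
\item[(F2)] The $M$-module $\C[\n]$ is multiplicity free \cite{Schmid}.
\item[(F3)] Let $(\xi_\alpha)$ be an orthonormal basis of $\mathfrak g$ for the Killing form, and put $\Omega=\sum_\alpha\xi_\alpha\otimes\xi_\alpha$. On the tensor product of irreducible modules with highest weights $\nu$ and $\nu'$, the operator $\Omega$ acts on each isotypic component by a real scalar. This scalar is at most $(\nu,\nu')$, with equality only for the component of highest weight $\nu+\nu'$.
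\end{enumerate}

\begin{Example}
For a Segre product, a point of $\n$ is $z=(z^1,\dots,z^n)$ with $z^i\in\C^{q_i-1}$, and $W$ consists of the polynomials of degree at most one in each $z^i$. For a Grassmannian in its Pl\"ucker embedding, $z$ is a matrix and $W$ is spanned by its minors of all sizes.
\end{Example}

Let $R$ be the homogeneous coordinate ring of $\sigma(X)$. A general point of the cone over $\sigma(X)$ is $T=\lambda\,\mathrm{ev}_z+\mu\,\mathrm{ev}_{z'}\in W^*$, with $z,z'\in\n$. Therefore
\[
R=\C\big[\lambda w(z)+\mu w(z') : w\in W\big]\subset\C[\lambda,\mu,z,z'].
\]
The group $N$ acts on $R$ by translating $z$ and $z'$ simultaneously.

\section{Main results}\label{sec:main}

Put
\[
x=\lambda+\mu,\qquad s=\lambda-\mu,\qquad \pi=\lambda\mu,\qquad v=z-z',
\]
and let $\eps(e)\in\{0,1\}$ be the parity of $e$. In the next statement the polynomials in $A_{b,e}$ are evaluated at $v$.

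\begin{Theorem}\label{thm:cov}
The ring of $N$-invariants of $R$ is
\[
R^N=\bigoplus_{k\ge0}\ \bigoplus_{e\ge 2b\ge0}x^k\,s^{\eps(e)}\,\pi^b\,A_{b,e}.
\]
The summand with indices $k,b,e$ lies in degree $k+2b+\eps(e)$.
\end{Theorem}

The $M$-module $R^N$ determines the $G$-module $R$, so this describes the whole coordinate ring.

\begin{Theorem}\label{thm:main}
For every compact Hermitian symmetric space $X$ and every ample line bundle $L$, the affine cone over $\sigma(X)$ has rational singularities. In particular, $\sigma(X)$ is projectively normal and arithmetically Cohen--Macaulay.
\end{Theorem}

\begin{Corollary}\label{cor:CI}
For all $n$ and all $q_1,\dots,q_n$, the ring $\C[P]/J$ is normal and Cohen--Macaulay. More generally, take any tree with binary hidden variables at its inner vertices and finite observed variables at its leaves. The affine cone over its general Markov model has rational singularities.
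\end{Corollary}

\begin{Corollary}\label{cor:Gor}
The variety $\sigma((\PP^1)^5)\subset\PP^{31}$ is arithmetically Gorenstein, with $a$-invariant $-4$.
\end{Corollary}

In \cite{CMR} the natural minors form a Gr\"obner basis. The analogous statement fails for $J$.

\begin{Proposition}\label{prop:GB}
Let $n=3$ and let $q_1,q_2,q_3$ be sufficiently large. There is no term order for which the $3$-minors of the three flattenings form a Gr\"obner basis of $J$.
\end{Proposition}

For $n=3$, the ideal $J$ defines the tree tensor network variety of the tripod with all bond dimensions equal to two. Hence Proposition~\ref{prop:GB} gives a negative answer to the question, raised in \cite[Section 6]{HCSS}, whether the flattening minors of such varieties always form a Gr\"obner basis.

Before turning to the proofs, we give examples and compare the method with earlier ones.

\begin{Example}
For $2\times2\times2$ tensors, $R^N$ is generated by
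\[
x,\qquad \pi v_iv_j\ \ (i<j),\qquad s\pi v_1v_2v_3,\qquad \pi^2(v_1v_2v_3)^2.
\]
Up to sign, these are the total mass, the three covariances, the third central moment and Cayley's hyperdeterminant. The proof of Theorem~\ref{thm:cov} shows that generators of these four kinds suffice for every $X$.
\end{Example}

\begin{Example}
Let $X=\mathrm{Gr}(k,m)$ with $2k\le m$, in its Pl\"ucker embedding. The $M$-components of $A_{b,e}$ are indexed by the partitions $c=(c_1,\dots,c_k)$ of $e$ with $c_1\le b$ \cite{DEP}. So $R_d$ is a sum of Schur modules with highest weights $(d-c_k,\dots,d-c_1,c_1,\dots,c_k)$, and the multiplicity of this module is
\[
\max\Big(0,\ \Big\lfloor\frac{\min(d,|c|)-\eps(|c|)}2\Big\rfloor-c_1+1\Big).
\]
For Segre--Veronese varieties, the same count recovers the multiplicities found by Raicu \cite{Raicu}.
\end{Example}

\begin{Example}
For $X=(\PP^1)^5$, Theorem~\ref{thm:cov} gives $\dim R_d=1,32,528,5216,35539$ for $d=0,\dots,4$. By Corollary~\ref{cor:Gor}, the $h$-vector is
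\[
(1,20,210,772,1250,772,210,20,1).
\]
Its sum, $3256$, agrees with the degree given by the double point formula.
\end{Example}

\begin{Remark}
For a matrix, inverting $x$ and taking $N$-invariants produces the Schur complement of one entry. This resembles the localization step of \cite{CMR}. For tensors it produces central moments, which underlie the local results of \cite{MOZ,KMZ,MM}. Theorem~\ref{thm:cov} determines which of these functions exist \emph{before} $x$ is inverted, and this is what controls the vertex of the cone.

We apply a monomial degeneration to covariants and not to the ideal; compare Proposition~\ref{prop:GB}. The transfer from covariants to $R$ is due to Brion and Popov \cite{Popov}. The use of $\Omega$ goes back to Kostant's description of the quadrics through $X$. For minors of a generic matrix, Lemma~\ref{lem:balance} below is contained in \cite{DEP}.
\end{Remark}

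\section{Proofs of main results}\label{sec:proofs}

We regard $F\in W^{\otimes d}$ as a polynomial in $d$ points of $\n$. It defines the element
\begin{equation}\label{eq:eval}
F(T,\dots,T)=\sum_{S\subset[d]}\lambda^{|S|}\mu^{d-|S|}F(z_1^S,\dots,z_d^S)\in R_d,
\end{equation}
where $z_i^S=z$ for $i\in S$ and $z_i^S=z'$ otherwise. If $f\in W$, then $f(a_1z_1+\dots+a_dz_d)\in W^{\otimes d}$ for all scalars $a_i$. Indeed, by (F1) it lies in $W$ as a function of each $z_i$ separately.

\begin{proof}[\bf Proof of Theorem~\ref{thm:cov}]
The sum is direct, because the forms $x^ks^\eps\pi^b$ are linearly independent for fixed $\eps$. We prove the two inclusions.

\smallskip
\textbf{Step 1: $R^N$ is contained in the sum.}
The ring $R$ is graded by the degree $d$ in $(\lambda,\mu)$ and the degree $e$ in $(z,z')$. Let $F\in R^N$ be nonzero of bidegree $(d,e)$, and write $\eps=\eps(e)$.

The coefficient of $\lambda^{d-j}\mu^j$ in $F$ is a translation invariant element of $A_{d-j}\otimes A_j$. It therefore has the form $f_j(z-z')$. Setting $z=0$ shows that $f_j\in A_{j,e}$.

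Exchanging $(\lambda,z)$ with $(\mu,z')$ fixes $F$. So $F(\mu,\lambda,v)=(-1)^eF(\lambda,\mu,v)$, and we can write
\[
F=\sum_{0\le2b\le d-\eps}x^{d-2b-\eps}s^\eps\pi^b\,g_b(v).
\]
Here $f_b-g_b$ is a linear combination of the $g_{b'}$ with $b'<b$. By induction, $g_b\in A_{b,e}$.

Now substitute $\lambda=\tau^{-1}$, $\mu=u-\tau^{-1}$ and $z=z'+\tau y$, where $\tau,u$ are new scalar variables and $y\in\n$. A generator of $R$ becomes
\[
\tau^{-1}\big(w(z'+\tau y)-w(z')\big)+u\,w(z'),
\]
which is a polynomial in $\tau$. Hence so is
\[
F=\sum_b u^{d-2b-\eps}\,(2\tau^{-1}-u)^\eps\,(u\tau^{-1}-\tau^{-2})^b\,\tau^e g_b(y).
\]
If $b$ is the largest index with $g_b\ne0$, then $\tau^{e-2b-\eps}$ occurs with a nonzero coefficient. Thus $e\ge2b$, as required.

\smallskip
\textbf{Step 2: the sum is contained in $R$.}
The element $x$ is the generator belonging to $1\in W$. It remains to show that $s^{\eps(e)}\pi^bA_{b,e}\subset R$ whenever $e\ge2b$ and $b\ge1$.

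By (F1), $A_{b,e}$ is the sum of the products $W_{m_1}\cdots W_{m_b}$ with $\sum m_i=e$. Applying Lemma~\ref{lem:balance} repeatedly, we may assume that the $m_i$ differ by at most one. Since $e\ge2b$, all $m_i$ are then at least $2$.

Take $f_i\in W_{m_i}$, and pair up the $f_i$ of odd degree. One of them is left over exactly when $e$ is odd. By Lemma~\ref{lem:gens}, the ring $R$ contains $\pi f_i$ for each $f_i$ of even degree, $\pi^2f_if_j$ for each pair, and $s\pi f_i$ for the one left over. The product of these elements is $s^{\eps(e)}\pi^bf_1\cdots f_b$.
\end{proof}

We now prove the two lemmas used in Step 2. Let $E\subset W\otimes W$ be the component of highest weight $2\omega$. It consists of symmetric tensors. The multiplication map $W\otimes W\to A_2$ is bijective on $E$ and vanishes on the other components. By (F3), it follows that
\begin{equation}\label{eq:kostant}
\sum_\alpha(\xi_\alpha w)(\xi_\alpha w')=|\omega|^2\,ww'\qquad\text{for all }w,w'\in W.
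\end{equation}

\begin{Lemma}\label{lem:balance}
If $m\ge l+2$, then $W_mW_l\subset W_{m-1}W_{l+1}$.
\end{Lemma}

\begin{proof}
Give $W$ a Hermitian inner product that is invariant under a compact form of $G$ and makes the weight spaces orthogonal. Then the $W_i$ are mutually orthogonal. By (F3), the operator $\Theta=|\omega|^2-\Omega$ on $W\otimes W$ is positive semidefinite with kernel $E$. By (F1), it maps $W_i\otimes W_j$ into
\[
(W_{i-1}\otimes W_{j+1})\oplus(W_i\otimes W_j)\oplus(W_{i+1}\otimes W_{j-1}).
\]

Under $E\cong A_2$, the space $W_iW_j$ is the orthogonal projection of $W_i\otimes W_j$ to $E$. Let $e=m+l$, and let $\varphi=\sum_i\varphi_i\in E$ with $\varphi_i\in W_i\otimes W_{e-i}$. Passing to orthogonal complements, we must show that $\varphi_{m-1}=0$ implies $\varphi_m=0$.

Write $\varphi=\varphi'+\varphi''$, where $\varphi'=\sum_{i\ge m}\varphi_i$ and $\varphi''=\sum_{i\le m-2}\varphi_i$. Then $\Theta\varphi''$ is orthogonal to $\varphi'$, so
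\[
\langle\Theta\varphi',\varphi'\rangle=\langle\Theta\varphi,\varphi'\rangle=0.
\]
Hence $\varphi'\in E$, and $\varphi'$ is symmetric. But in $\varphi'$ the first tensor factor has degree at least $m$, and the second has degree at most $l<m$. Therefore $\varphi'=0$.
\end{proof}

\begin{Lemma}\label{lem:gens}
Let $f\in W_m$ and $f'\in W_l$ with $m,l\ge2$.
\begin{enumerate}
\item If $m$ is even, then $\pi f(v)\in R$.
\item If $m$ is odd, then $s\pi f(v)\in R$.
\item If $m$ and $l$ are odd, then $\pi^2f(v)f'(v)\in R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Q$ be the space of symmetric $h\in W\otimes W$ with $h(z,z)=0$. For $h\in Q$, formula \eqref{eq:eval} gives $h(T,T)=2\pi h(z,z')$. Thus $\pi Q\subset R$. If $m$ is even, then $f(z-z')\in Q$, which proves (1).

For (2), apply \eqref{eq:eval} to $f(z_1+z_2-2z_3)$. The result is
\[
(2^m-2)(\lambda^2\mu-\lambda\mu^2)f(v)=(2^m-2)\,s\pi f(v),
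\]
and $2^m\neq2$.

For (3), let $D$ be the space of antisymmetric $a\in W\otimes W$ that vanish to order at least two along the diagonal. It is a $G$-submodule, and it contains $f(z-z')$ and $f'(z-z')$. Since $\pi^2Q\cdot Q\subset R$, it suffices to prove that $D\cdot D\subset Q\cdot Q$ in $A_2\otimes A_2$.

Let $\xi_\alpha^{(1)}$ and $\xi_\alpha^{(2)}$ denote the actions on the two factors of $W\otimes W$, and put $\delta_\alpha=\xi_\alpha^{(1)}-\xi_\alpha^{(2)}$. This operator turns antisymmetric tensors into symmetric ones, and it lowers the order of vanishing along the diagonal by at most one. So $\delta_\alpha D\subset Q$.

The group acts on $D$ through $\xi_\alpha=\xi_\alpha^{(1)}+\xi_\alpha^{(2)}$, and
\[
\delta_\alpha\otimes\delta_\alpha=2\,\xi_\alpha^{(1)}\otimes\xi_\alpha^{(1)}+2\,\xi_\alpha^{(2)}\otimes\xi_\alpha^{(2)}-\xi_\alpha\otimes\xi_\alpha .
\]
Let $\mathrm{mult}\colon D\otimes D\to A_2\otimes A_2$ be multiplication. Applying \eqref{eq:kostant} in the variable $z$ and in the variable $z'$, we obtain for $a,a'\in D$
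\[
\mathrm{mult}\big((4|\omega|^2-\Omega)(a\otimes a')\big)=\sum_\alpha(\delta_\alpha a)(\delta_\alpha a')\in Q\cdot Q .
\]

Every weight of $W\otimes W$ has length at most $2|\omega|$, and the only dominant weight of that length is $2\omega$. This weight occurs only in $E$. Hence every highest weight of $D$ has length less than $2|\omega|$. By (F3), all eigenvalues of $\Omega$ on $D\otimes D$ are less than $4|\omega|^2$. So $4|\omega|^2-\Omega$ is invertible on $D\otimes D$, and $\mathrm{mult}(D\otimes D)\subset Q\cdot Q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We use four known results about finitely generated $\C$-algebras.
\begin{enumerate}
\item[(R1)] Normal affine semigroup rings have rational singularities \cite{KKMS}.
\item[(R2)] Suppose that an algebra has an increasing exhaustive filtration, indexed by the nonnegative integers, whose associated graded ring is finitely generated and has rational singularities. Then the algebra has rational singularities \cite{Elkik,Popov}.
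\item[(R3)] Rational singularities pass to rings of invariants of reductive groups \cite{Boutot}.
\item[(R4)] A $G$-algebra $R$ has rational singularities if and only if $R^U$ does; see \cite{Popov} and \cite[Appendix D]{Timashev}.
\end{enumerate}

\textbf{Step 1: $R^N$ is a ring of invariants of a reductive group.}
With new variables $x,y,\eta$, let
\[
C=A[x,y,\eta]/(\eta^2-x^2y^2+4t).
\]
Let $\C^*$ act with weight $e-2b$ on $A_{b,e}t^b$, weight $0$ on $x$, and weight $-1$ on $y$ and $\eta$. The relation is homogeneous of weight $-2$. Let $\Z/2$ act by $y\mapsto-y$, and put $K=\C^*\times\Z/2$.

The ring $C$ is the direct sum of the spaces $A_{b,e}t^bx^ky^j\eta^\eps$ with $\eps\in\{0,1\}$. Such a space is $K$-invariant exactly when $j$ is even and $j+\eps=e-2b$. This has one solution if $e\ge2b$, namely with $\eps=\eps(e)$, and none otherwise.

Since $s^2=x^2-4\pi$, there is a ring homomorphism $C\to\C[\lambda,\mu,v]$ with
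\[
ft^b\mapsto\pi^bf(v),\qquad x\mapsto\lambda+\mu,\qquad y\mapsto1,\qquad\eta\mapsto s.
\]
By Theorem~\ref{thm:cov}, it restricts to an isomorphism $C^K\cong R^N$. Let $U_M$ act on $C$ through $A$. This action commutes with $K$, and the isomorphism is $U_M$-equivariant. Hence $R^U\cong(C^{U_M})^K$. By (R3) and (R4), it suffices to show that $C^{U_M}$ has rational singularities.

\smallskip
\textbf{Step 2: a monomial degeneration of $C^{U_M}$.}
The ring $\Lambda=A^{U_M}$ is a finitely generated normal domain. It is graded by $b$ and by the weights of a maximal torus of $M$. By (F2), its homogeneous pieces have dimension at most one. So $\Lambda=\C[\Gamma]$ for a normal affine semigroup $\Gamma$, and we may take $t$ to be a monomial $\chi^{\gamma_0}$.

The ring $C$ is free over $A[x,y]$ with basis $1,\eta$. In terms of $u=(xy-\eta)/2$ we therefore have
\[
C^{U_M}=\Lambda[u,x,y]/(uxy-u^2-t).
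\]
Give $u,x,y$ degree $1$ and $A_bt^b$ degree $3b$. The ideal is principal and $\Lambda[u,x,y]$ is a domain, so the associated graded ring is
\[
B=\Lambda[u,x,y]/(uxy-t).
\]

This ring is spanned by the monomials $\chi^\gamma u^ix^jy^l$ with $\gamma\in\Gamma$ and $\min(i,j,l)=0$. The substitution $u=t/(xy)$ sends them to distinct Laurent monomials $\chi^{\gamma'}x^{j'}y^{l'}$, since $i=-\min(0,j',l')$. The exponents that occur are those with $\gamma'+\min(0,j',l')\gamma_0\in\Gamma$. As $\gamma_0\in\Gamma$, they form the set
\[
\big\{(\gamma',j',l')\in\Z\Gamma\oplus\Z^2:\ \gamma'\in\Gamma,\ \ \gamma'+j'\gamma_0\in\Gamma,\ \ \gamma'+l'\gamma_0\in\Gamma\big\}.
\]
Since $\Gamma$ is normal, this is the set of lattice points of a rational polyhedral cone. Thus $B$ is a normal affine semigroup ring, and (R1) and (R2) finish the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:CI}]
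By \cite{Raicu}, $\C[P]/J$ is the ring $R$ of a Segre product, so the first claim follows from Theorem~\ref{thm:main}.

For the second claim we use the gluing of \cite{AR,DK}. Attach to each pendant edge the space spanned by the states of its leaf. Attach $\C^2$ to one end of each inner edge and the dual space to the other end. For an inner vertex $a$, let $Z_a$ be the variety of tensors of border rank at most two in the product of the spaces at $a$. The cone over the model is the closure of the image of $Z=\prod_aZ_a$ under contraction along the inner edges.

Each inner edge carries a group $\mathrm{GL}_2$. By the first fundamental theorem of invariant theory, contracting that edge realizes the quotient of a closed invariant subvariety by this group. Contracting the edges one at a time shows that the coordinate ring of the model is the ring of invariants of $\C[Z]$ under the product of these groups. Each $Z_a$ has rational singularities by Theorem~\ref{thm:main}, hence so does $Z$. Now apply (R3).
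\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:Gor}]
Here $U=N$, and $A_b$ is spanned by the monomials $v^c$ with $c\in\{0,\dots,b\}^5$. Write $e=|c|$. By Theorem~\ref{thm:cov}, the irreducible summands of $R_d$ are indexed by the pairs $(b,c)$ with $c_i\le b$ and $2b+\eps(e)\le\min(d,e)$. Such a summand has dimension $\prod_i(d-2c_i+1)$.

Put $k=\lfloor e/2\rfloor-b$. Then $\dim R_d$ is the number of integer points $(c_1,\dots,c_5,k,j_1,\dots,j_5)$ at which all the linear forms
\[
c_i,\qquad k,\qquad d-e+2k,\qquad e-2k-2c_i,\qquad j_i,\qquad d-2c_i-j_i
\]
are nonnegative. Letting $d$ vary, these forms define a cone in $\mathbb R^{12}$.

Each form has the value $1$ at the point with $d=4$ and all other coordinates equal to $1$. So the interior lattice points of the cone are the translates of all its lattice points by this point. Its semigroup ring is therefore Gorenstein with $a$-invariant $-4$ \cite[Theorem 6.3.5]{BH}.

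The ring $R$ has the same Hilbert series, and it is a Cohen--Macaulay domain by Theorem~\ref{thm:main}. By Stanley's criterion \cite{Stanley}, a graded Cohen--Macaulay domain with a symmetric Hilbert series is Gorenstein. The $a$-invariant is determined by the Hilbert series.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:GB}]
Fix a term order. For $i<i'$, $j<j'$ and $k<k'$, consider the four monomials
\[
D_0=p_{ijk}p_{i'j'k'},\quad D_1=p_{i'jk}p_{ij'k'},\quad D_2=p_{ij'k}p_{i'jk'},\quad D_3=p_{ijk'}p_{i'j'k}.
\]
We call $0,1,2,3$ their types. By the product Ramsey theorem \cite{GRS}, there is a $3\times3\times3$ subtensor on which the order of the four types does not depend on the indices. Consider the multidegree in which each of its nine indices occurs once. It contains $36$ monomials, and six minors from each flattening.

The six minors of the $r$th flattening span the image of antisymmetrization in the $r$th index. The three antisymmetrizers commute. Any two of their images meet in a line, because $S_3\times S_3$ acts simply transitively on the $36$ monomials. So $J$ has dimension at least $18-3=15$ in this multidegree.

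Exchanging the first, second or third indices of the two factors pairs up the four types, in the three possible ways. After renaming the coordinates, assume that the two largest types are paired by the first index. They are then $\{0,1\}$ or $\{2,3\}$, and the other two pairings match each of them with a smaller type.

The initial term of a minor of the second flattening cannot increase when two of its second indices are exchanged. Hence any two of its variables form a monomial of one of the two largest types. This means that the matching between its second and third indices is increasing in the case $\{0,1\}$, and decreasing in the case $\{2,3\}$. Only six of the $36$ monomials have this property, and the same argument applies to the third flattening.

So the $18$ minors have at most $12$ distinct initial terms. Since $12<15$, they do not generate the initial ideal of $J$.
\end{proof}

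\section{Further questions}\label{sec:further}

Theorem~\ref{thm:cov} describes the coordinate ring of $\sigma(X)$, but it does not give generators of its ideal. Cubics suffice for Segre--Veronese varieties \cite{Raicu}, while the spinor variety in $\PP^{63}$ needs quartics \cite{LW09}. Is the ideal always generated in degree at most four? Do cubics suffice for all Grassmannians?

A second direction is to allow arbitrary flag varieties. Our proof uses the commutativity of $N$ twice: invariant functions of two points depend only on $z-z'$, and $\Omega$ shifts degrees by at most one. It also uses characteristic zero, both through (F3) and through the division by $2^m-2$.

Finally, our results concern two hidden states only, and we make no claim about higher secant varieties. With three states, the covariants are functions of three points of $\n$, and Step~1 in the proof of Theorem~\ref{thm:cov} gives vanishing conditions along three diagonals. Do these conditions characterize the coordinate ring of the variety of secant planes to a Segre product?

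\end{document}
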